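\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\per}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\comp}{\mathfrak{M}}
\newcommand{\Fun}{\mathscr{F}}
\newcommand{\dis}[2]{\mathrm{d}(#1,#2)}
\newcommand{\defeq}{\coloneqq}
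\newcommand{\ssubset}{\subset\!\subset}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Exc}{Exc}

\title[Sharp stability of lens and Reuleaux partitions]{Sharp stability inequalities for lens and Reuleaux partitions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonacini, Cristoferi, and Topaloglu proved a quadratic stability inequality for the planar lens partition among perturbations supported in a ball of radius $R$, with an unspecified constant depending on $R$ and on the area of the lens. We prove the inequality in every dimension $d\geq2$, for weighted lenses, and for the standard partitions with one finite region and up to $d+1$ infinite regions, which include the Reuleaux triangle. The best constant is comparable to $R^{-d-1}$ for all radii and all volumes. We also prove an inequality in which $R$ does not appear: the perimeter deficit is comparable to an excess measuring the oscillation of the normals of all the interfaces. As an application we estimate the shape of low-energy configurations for a nonlocal perturbation of the problem.
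\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the classical cluster problem one has to enclose and separate $N$ given volumes in $\R^d$ using as little surface area as possible. The expected solution for $N\leq d+1$ is the standard $N$-bubble. We refer to \cite[Part~IV]{Maggi} for the general theory, to Hutchings, Morgan, Ritor\'e, and Ros \cite{HMRR} for the double bubble in $\R^3$, to Milman and Neeman \cite{MN} for triple and quadruple bubbles, and to the recent preprint \cite{Wang} for further cases.

If two or more regions are allowed to have infinite volume, the total area is infinite and minimality is understood with respect to compactly supported, volume-preserving perturbations. Alama, Bronsard, and Vriend \cite{ABV} introduced these \emph{locally isoperimetric partitions}, and showed that the \emph{standard lens} is the only planar one with one finite and two infinite regions. Novaga, Paolini, and Tortorelli \cite{NPT} obtained other examples as limits of clusters, among them the \emph{Reuleaux triangle} (one finite, three infinite regions) and the \emph{peanut} (two finite, two infinite regions). Bronsard and Novack \cite{BN} proved the minimality of weighted lenses in all dimensions, and Benitez \cite{Ben} studied anisotropic versions in the plane. In high dimension there are also minimizers that are not flat at infinity, see \cite{NPT2,NNS} and the references therein.

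We are concerned with quantitative versions of minimality, modelled on the sharp quantitative isoperimetric inequality \cite{FuMP,FMP,CL}. For double bubbles such an inequality is due to Cicalese, Leonardi, and Maggi \cite{CLM17} in the plane and, in a recent preprint, to Zhang \cite{Zhang} in every dimension. Milman and Xu \cite{MX} proved the nonnegativity of the second variation for standard bubbles and related partitions. For partitions with a finite region and several infinite ones, the only quantitative inequality we know of is that of Bonacini, Cristoferi, and Topaloglu \cite[Theorem~2.5]{BCT}. They show that, if $\E$ is a perturbation in a ball of radius $R$ of the planar, equally weighted lens partition $\mathcal L_m$ of area $m$, then
\begin{equation}\label{eq:BCT}
\delta(\E,\mathcal L_m)\geq\kappa_{m,R}\,\Delta(\E,\mathcal L_m)^2 ,
\end{equation}
where $\delta$ is the perimeter deficit and $\Delta$ is the $L^1$-distance modulo isometries. Their proof is by contradiction, through the selection principle \cite{CL} and the improved convergence theorem \cite{CLM16}, and gives no lower bound on $\kappa_{m,R}$ beyond its positivity. They observe that the constant must degenerate as $R\to\infty$, and they leave open the stability of the Reuleaux triangle and of the peanut.

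Our first main result (Theorem~\ref{thm:ball}) extends \eqref{eq:BCT} to every dimension $d\geq2$, to lenses with any weights satisfying the strict triangle inequalities, and to the standard partitions with one finite region and $k$ infinite regions, $2\leq k\leq d+1$. In particular it settles the case of the Reuleaux triangle. It also determines the best constant up to a factor depending only on $d$ and on the weights:
\[
\kappa_{m,R}\simeq R^{-d-1}\qquad\text{for all }m>0\text{ and }R>0 .
\]
Our second main result (Theorem~\ref{thm:global}) requires no bound on the size of the perturbation. It shows that the deficit is comparable, from above and from below, to an excess which controls the $L^2$-oscillation of the normals of all the interfaces. The deficit also controls the square of the asymmetry of the finite region, and of a weighted $L^1$-distance of the whole partition. Both results are new already for the planar lens. The method needs a single finite region, and does not cover the peanut.

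The proof is direct and uses no regularity theory. The finite region of the standard partition is a convex body $K$, an intersection of $k$ balls. We calibrate the infinite regions by constant vector fields, as in the paired calibrations of Lawlor and Morgan \cite{LM}. What remains of the energy is bounded below by the anisotropic perimeter whose Wulff shape is $K$. A reduction to the Wulff inequality is known in the related problem of a drop on a rigid flat substrate, see Kreutz and Schmidt \cite{KS}. We then follow the mass transportation approach of Figalli, Maggi, and Pratelli \cite{FMP}, which originates in an argument of Gromov \cite{MS}. By applying a trace inequality to a truncated \emph{square} of the displacement, we obtain a strong form of the Wulff inequality, in the sense of Fusco and Julin \cite{FJ} and Neumayer \cite{Neu}, for an arbitrary convex body. Related estimates were obtained by other methods in \cite{CPP} for capillarity problems, and by Hensel and Laux \cite{HL} for the ball. Finally, we distribute the finite region among the infinite ones. The resulting sets are almost monotone in a cone of directions, and the divergence theorem turns this into $L^1$-estimates.

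\medskip
Section~\ref{sec:main} contains the definitions and the main statements. Section~\ref{sec:wulff} deals with general Wulff shapes and is independent of the rest. Theorem~\ref{thm:global} is proved in Section~\ref{sec:global} and Theorem~\ref{thm:ball} in Section~\ref{sec:ball}. The nonlocal problem is considered in Section~\ref{sec:nonlocal}, and two elementary lemmas are collected in Appendix~\ref{sec:app}.

\section{Definitions and main results}\label{sec:main}

\subsection{Partitions with one finite region: definitions}\label{subsec:def}

We fix integers $d\geq2$ and $2\leq k\leq d+1$. For a set $E\subset\R^d$ of locally finite perimeter, $\partial^*E$ is its reduced boundary, $\nu_E$ its outer normal, $E^{(1)}$ the set of its points of density one, and $\per(E;\Omega)=\Hd(\partial^*E\cap\Omega)$, with $\per(E)=\per(E;\R^d)$. We use freely the description of the reduced boundary of intersections and differences in \cite[Theorem~16.3]{Maggi}. We write $a\wedge b=\min\{a,b\}$ and $a_+=\max\{a,0\}$.

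A \emph{partition} is a family $\E=(\E(0),\ldots,\E(k))$ of sets of locally finite perimeter which, up to null sets, are pairwise disjoint and cover $\R^d$. Its interfaces are $\E(i,j)\defeq\partial^*\E(i)\cap\partial^*\E(j)$, $i\neq j$, oriented by $\nu_{ij}\defeq\nu_{\E(i)}=-\nu_{\E(j)}$. By \cite[Theorem~4.17]{AFP}, $\Hd$-almost every point of $\R^d$ belongs either to one of the sets $\E(i)^{(1)}$ or to one of the interfaces. Given weights $\sigma_{ij}=\sigma_{ji}>0$, the perimeter of $\E$ in $\Omega$ is
\[
\per_\sigma(\E;\Omega)\defeq\sum_{0\leq i<j\leq k}\sigma_{ij}\,\Hd(\E(i,j)\cap\Omega).
\]
For two partitions with the same index set we let
\[
\{\E\neq\F\}\defeq\bigcup_{i\neq j}\E(j)\cap\F(i),\qquad
\dis{\E}{\F}\defeq|\{\E\neq\F\}|=\frac12\sum_i|\E(i)\triangle\F(i)| .
\]

\begin{definition}[Admissible weights]
The weights $\sigma=(\sigma_{ij})_{0\leq i<j\leq k}$ are \emph{admissible} if they are the edge lengths of a nondegenerate Euclidean $k$-simplex.
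\end{definition}

Equal weights are admissible for every $k$. For $k=2$, admissibility amounts to the three strict triangle inequalities. From now on $\sigma$ is admissible and fixed. We place the simplex in $\R^d\times\R$ with vertices $(0,r_*),(p_1,0),\ldots,(p_k,0)$, where $r_*>0$ and the origin is the foot of the altitude from the first vertex. Thus
\begin{equation}\label{eq:simplex}
|p_i-p_j|=\sigma_{ij},\qquad |p_j|^2+r_*^2=\sigma_{0j}^2\qquad\text{for }i\neq j\text{ in }\{1,\ldots,k\}.
\end{equation}
The unit vectors $n_{ij}\defeq(p_i-p_j)/\sigma_{ij}$ span a space $V$ of dimension $k-1$. We let $W\defeq V^\perp$, and we decompose $z\in\R^d$ as $z=z'+z''$ with $z'\in V$, $z''\in W$.

In the spirit of the description of standard bubbles as Voronoi cells in \cite{MN}, we introduce
\[
\varphi_0(x)\defeq\tfrac12\bigl(|x|^2-r_*^2\bigr),\qquad\varphi_j(x)\defeq p_j\cdot x\quad(j=1,\ldots,k).
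\]
By \eqref{eq:simplex},
\begin{equation}\label{eq:power}
2\bigl(\varphi_j(x)-\varphi_0(x)\bigr)=\sigma_{0j}^2-|x-p_j|^2 .
\end{equation}

\begin{definition}[Standard partition]\label{def:standard}
Let $\St(i)\defeq\{\varphi_i<\varphi_l\text{ for all }l\in\{0,\ldots,k\},\ l\neq i\}$. Explicitly,
\[
\St(0)=K\defeq\bigcap_{j=1}^kB_{\sigma_{0j}}(p_j),\qquad\St(j)=\Co(j)\setminus\overline K\quad(j\geq1),
\]
where $\Co=(\Co(1),\ldots,\Co(k))$ is the partition into the open convex cones
\[
\Co(j)\defeq\{\varphi_j<\varphi_l\text{ for all }l\in\{1,\ldots,k\},\ l\neq j\}.
\]
The \emph{standard partition} with volume $m>0$ is $\St_m\defeq(m/|K|)^{1/d}\St$, and $K_m\defeq\St_m(0)$.
\end{definition}

Notice that $0\in K$, and that $\Co$ is invariant under translations in $W$. By \eqref{eq:simplex} and \eqref{eq:power}, the normals of $\St$ satisfy
\begin{equation}\label{eq:normals}
\sigma_{ij}\nu_{ij}=\nabla(\varphi_i-\varphi_j)\qquad\text{on }\St(i,j).
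\end{equation}
For $k=2$, $\St_m$ is the weighted lens partition of \cite{BN}: two spherical caps meet a hyperplane, and $\sigma_{01}\nu_{01}+\sigma_{12}\nu_{12}+\sigma_{20}\nu_{20}=0$ along the junction. For $d=k=2$ and unit weights it is the partition $\mathcal L_m$ in \eqref{eq:BCT}. For $d=2$, $k=3$ and unit weights, $K$ is the Reuleaux triangle with vertices $p_1,p_2,p_3$.

Since $p_1,\ldots,p_k$ are affinely independent and $d\geq2$, for $i\neq j$ we can fix nonzero vectors $u_j$ and $v_{ij}$ such that, all indices ranging in $\{1,\ldots,k\}$,
\begin{equation}\label{eq:uv}
u_j\cdot(p_l-p_j)=1\ \ (l\neq j),\qquad v_{ij}\cdot(p_i-p_j)=0,\qquad v_{ij}\cdot(p_l-p_j)=1\ \ (l\neq i,j).
\end{equation}
The point $v_{ij}$ lies in the relative interior of the common facet of $\Co(i)$ and $\Co(j)$.

\subsection{Main results: stability of the standard partitions}

Let $\comp_R(\St_m)$ be the class of partitions $\E$ such that $|\E(0)|=m$ and, for some $y\in\R^d$,
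\[
\E(i)\triangle\St_m(i)\ssubset B_R(y)\qquad\text{for all }i,
\]
and let $\comp(\St_m)\defeq\bigcup_{R>0}\comp_R(\St_m)$. The \emph{deficit} and the \emph{asymmetry} of such a partition are
\begin{align*}
\delta(\E,\St_m)&\defeq\per_\sigma(\E;B_R(y))-\per_\sigma(\St_m;B_R(y)),\\
\Delta(\E,\St_m)&\defeq\inf\bigl\{\dis{\E}{\Phi(\St_m)}\,:\,\Phi\text{ isometry of }\R^d\bigr\}.
\end{align*}
The deficit does not depend on the choice of the ball. These are the definitions of \cite{BCT}, except that there isometric copies of the competitors are also admitted, which affects neither quantity.

\begin{theorem}[Stability in a ball]\label{thm:ball}
There is $\kappa>0$, depending only on $d$ and $\sigma$, such that for all $m>0$, $R>0$, and $\E\in\comp_R(\St_m)$
\begin{equation}\label{eq:ball}
\delta(\E,\St_m)\geq\frac{\kappa}{R^{d+1}}\inf_{z\in W}\dis{\E}{z+\St_m}^2\geq\frac{\kappa}{R^{d+1}}\,\Delta(\E,\St_m)^2 .
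\end{equation}
Both exponents are optimal: there is $\kappa'=\kappa'(d,\sigma)$ such that, for all $m$ and $R$, the class $\comp_R(\St_m)$ contains partitions with arbitrarily small positive asymmetry and $\delta(\E,\St_m)\leq\kappa'R^{-d-1}\Delta(\E,\St_m)^2$.
\end{theorem}

An inequality in the whole class $\comp(\St_m)$ therefore requires a different notion of distance. Let $\|x\|\defeq\inf\{t>0:x\in tK\}$ be the gauge of $K$, and let $\pi(x)\defeq x/\|x\|$ be the radial projection onto $\partial K$. For $z\in\R^d$ we set
\[
\xi^z_{0j}(x)\defeq\frac{\pi(x-z)-p_j}{\sigma_{0j}}\quad(1\leq j\leq k),\qquad\xi_{ij}^z\defeq n_{ij}\quad(1\leq i<j\leq k).
\]
These fields have length at most one and, for every $m$, extend the normals of $z+\St_m$. The \emph{excess} of $\E\in\comp(\St_m)$ with center $z$ is
\begin{equation}\label{eq:excess}
\Exc_z(\E)\defeq\sum_{0\leq i<j\leq k}\sigma_{ij}\int_{\E(i,j)}\bigl(1-\xi^z_{ij}\cdot\nu_{ij}\bigr)\dd\Hd
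\geq\sum_{0\leq i<j\leq k}\frac{\sigma_{ij}}2\int_{\E(i,j)}|\nu_{ij}-\xi^z_{ij}|^2\dd\Hd ,
\end{equation}
and its \emph{weighted distance} from $z+\St_m$ is
\[
\mathrm d_z(\E)\defeq|\E(0)\triangle(z+K_m)|+\int_{\{\E\neq z+\St_m\}}\bigl(1+m^{-1/d}|x-z|\bigr)^{-d-1}\dd x .
\]

\begin{theorem}[Stability without confinement]\label{thm:global}
There is $C>0$, depending only on $d$ and $\sigma$, such that for every $m>0$ and every $\E\in\comp(\St_m)$ there exists $z\in\R^d$ with
\begin{equation}\label{eq:global}
\delta(\E,\St_m)\leq\Exc_z(\E)\leq C\,\delta(\E,\St_m)
\qquad\text{and}\qquad
\mathrm d_z(\E)^2\leq C\,m^{\frac{d+1}d}\,\delta(\E,\St_m).
\end{equation}
The first inequality holds for every $z\in\R^d$.
\end{theorem}

Thus $\inf_z\Exc_z$ is, up to a constant, the largest functional that the deficit controls. We make no claim of optimality for the decay rate of the weight in $\mathrm d_z$.

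\section{A strong form of the Wulff inequality}\label{sec:wulff}

In this section $K$ is any bounded open convex set containing the origin, with gauge $\|\cdot\|$ and radial projection $\pi$. We write $a\lesssim b$ if $a\leq Cb$ for a constant depending only on $K$. Let
\[
h_K(\nu)\defeq\sup_{y\in K}y\cdot\nu,\qquad P_K(E)\defeq\int_{\partial^*E}h_K(\nu_E)\dd\Hd .
\]
Then $\per(E)\lesssim P_K(E)\lesssim\per(E)$, and the Wulff inequality reads $P_K(E)\geq d|K|^{1/d}|E|^{(d-1)/d}$. Throughout the section, $E$ is a bounded set of finite perimeter with $|E|=|K|$, and
\[
D=D(E)\defeq P_K(E)-d|K|\geq0 .
\]
The values of a $BV$ function on $\partial^*E$ are always those of its inner trace.

We use the following facts about the \emph{Brenier map} from $E$ to $K$, see \cite{Bre,McC} and \cite[Section~2]{FMP}. There is a map $T:\R^d\to\overline K$, the gradient of a convex function, which pushes the Lebesgue measure on $E$ forward to the Lebesgue measure on $K$. It belongs to $BV_{\rm loc}$, its derivative $DT=\nabla T\dd x+D^sT$ takes values in the symmetric nonnegative matrices, $\det\nabla T=1$ a.e.\ in $E$, and
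\begin{equation}\label{eq:GG}
\int_{\partial^*E}T\cdot\nu_E\dd\Hd=\int_E\tr\nabla T\dd x+\tr D^sT(E^{(1)})\geq d|K| .
\end{equation}

\begin{theorem}\label{thm:wulff}
There exists $z\in\R^d$ such that
\begin{gather}
\int_E\bigl(|x-z-T|^2\wedge1\bigr)\dd x+\int_{\partial^*E}\bigl(|x-z-T|^2\wedge1\bigr)\dd\Hd\lesssim D,\label{eq:W1}\\
|E\triangle(z+K)|^2\lesssim\int_{(E-z)\triangle K}\Big|1-\frac1{\|x\|}\Big|\dd x\lesssim D.\label{eq:W2}
\end{gather}
\end{theorem}

The bound $|E\triangle(z+K)|^2\lesssim D$ is the main result of \cite{FMP}. There, $E$ is first replaced by a large subset supporting a trace inequality. We use the same splitting idea, but we allow an additive error of order $D$. For bounded functions this makes the replacement unnecessary.

\begin{lemma}\label{lem:trace}
Let $f\in BV_{\rm loc}(\R^d)$ satisfy $0\leq f\leq1$ and $|E\cap\{f>0\}|\leq|E|/2$. Then
\[
\int_Ef\dd x+\int_{\partial^*E}f\dd\Hd\lesssim D+|Df|(E^{(1)}).
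\]
\end{lemma}

\begin{proof}
Let $F\subset E$ have finite perimeter and $s\defeq|F|/|E|\leq1/2$. Set $q\defeq(d-1)/d$. Since $h_K(\nu)+h_K(-\nu)\leq\diam K$ for unit vectors $\nu$,
\[
P_K(F)+P_K(E\setminus F)\leq d|K|+D+\diam(K)\,\per(F;E^{(1)}).
\]
By convexity $1-(1-s)^q\leq2s(1-2^{-q})\leq(2^q-1)s^q$. The Wulff inequality for $E\setminus F$ and for $F$ then gives
\[
d|K|-P_K(E\setminus F)\leq d|K|\bigl(1-(1-s)^q\bigr)\leq(2^q-1)P_K(F).
\]
Hence $(2-2^q)P_K(F)\leq D+\diam(K)\per(F;E^{(1)})$. As $|F|\lesssim|F|^q\lesssim\per(F)$, we obtain
\begin{equation}\label{eq:tracesets}
|F|+\per(F)\lesssim D+\per(F;E^{(1)}).
\end{equation}
We apply this to $F_t\defeq E\cap\{f>t\}$ for a.e.\ $t\in(0,1)$. We have $\per(F_t;E^{(1)})=\per(\{f>t\};E^{(1)})$. At a point of $\partial^*E$ where the trace of $f$ exceeds $t$, the set $F_t$ has density $1/2$, so that $\Hd(\partial^*E\cap\{f>t\})\leq\per(F_t)$ by Federer's theorem. The conclusion follows by integrating \eqref{eq:tracesets} over $t\in(0,1)$ and using the coarea formula.
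\end{proof}

By homogeneity, $\nabla\|x\|\cdot\pi(x)=1$ and $\dive\pi=(d-1)/\|x\|$ a.e. Consequently, for a bounded Lipschitz function $\zeta$,
\begin{equation}\label{eq:divpi}
\dive\bigl(\zeta(\|x\|)\pi(x)\bigr)=\zeta'(\|x\|)+(d-1)\frac{\zeta(\|x\|)}{\|x\|}.
\end{equation}
On bounded sets of finite perimeter, the divergence theorem holds for every bounded field which is locally Lipschitz away from the origin and has locally integrable divergence. Indeed, since $d\geq2$, the error made by cutting the field off in $B_r$ vanishes as $r\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:wulff}]
\emph{Step 1: the derivative of $T$.} By \eqref{eq:GG},
\begin{equation}\label{eq:Dsplit}
D=\int_{\partial^*E}\bigl(h_K(\nu_E)-T\cdot\nu_E\bigr)\dd\Hd+\int_E(\tr\nabla T-d)\dd x+\tr D^sT(E^{(1)}),
\end{equation}
and the three terms are nonnegative. Let $\lambda_1,\ldots,\lambda_d$ be the eigenvalues of $\nabla T$, and let $a\defeq\max_i|\lambda_i-1|$. Almost everywhere in $E$ their product is one, whence
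\[
\tr\nabla T-d=\sum_i(\lambda_i-1-\log\lambda_i)\geq\sum_i\frac{(\lambda_i-1)^2}{2\max\{1,\lambda_i\}}\geq\frac14(a^2\wedge a).
\]
Moreover $|D^sT|\leq\tr D^sT$, because $D^sT$ is nonnegative. Therefore
\begin{equation}\label{eq:DT}
\int_E(a^2\wedge a)\dd x+|D^sT|(E^{(1)})\leq4D .
\end{equation}

\smallskip\noindent\emph{Step 2: proof of \eqref{eq:W1}.}
Let $z_i$ be a median of $x_i-T_i$ on $E$, and set $w\defeq x-z-T$. The $C^1$ function $\theta(t)\defeq t_+^2/(1+t_+^2)$ satisfies $0\leq\theta'\leq2\sqrt\theta\leq2$. Each of the $2d$ functions $f=\theta(\pm w_i)$ is admissible in Lemma~\ref{lem:trace}. By the chain rule in $BV$ \cite[Theorem~3.96]{AFP}, $|D^sf|\leq2|D^sT|$ and, for every $\e\in(0,1)$,
\[
|\nabla f|\leq2a\sqrt f\leq\e f+\frac2\e(a^2\wedge a).
\]
Here we used Young's inequality where $a\leq1$, and $f\leq1$ where $a>1$. Lemma~\ref{lem:trace} and \eqref{eq:DT} give
\[
\int_Ef\dd x+\int_{\partial^*E}f\dd\Hd\leq C\e\int_Ef\dd x+\frac C\e D .
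\]
For $\e$ small, depending only on $K$, the first term on the right is absorbed. Summing over $i$ and over both signs, and using $\theta(t)+\theta(-t)\geq\frac12(t^2\wedge1)$, we obtain \eqref{eq:W1}.

\smallskip\noindent\emph{Step 3: proof of \eqref{eq:W2}.}
After translating $E$ we may assume $z=0$. Since $T\cdot\nu\leq\|T\|h_K(\nu)$, \eqref{eq:Dsplit} yields $\int_{\partial^*E}(1-\|T\|)\dd\Hd\lesssim D$. As $\bigl|\|x\|-1\bigr|\lesssim|x-T|+(1-\|T\|)$ and $0\leq1-\|T\|\leq1$, we deduce from \eqref{eq:W1} that
\begin{equation}\label{eq:Q}
\int_{\partial^*E}\bigl((\|x\|-1)^2\wedge1\bigr)\dd\Hd\lesssim D .
\end{equation}

We first integrate \eqref{eq:divpi} over $E$, with $\zeta(s)=(s-1)_+^2\wedge1$. By \eqref{eq:Q} we find $\int_{E\cap(2K\setminus K)}(\|x\|-1)\dd x\lesssim D$. Outside $2K$ we have $|x-T|\gtrsim1$, so $|E\setminus2K|\lesssim D$ by \eqref{eq:W1}. Thus the contribution of $E\setminus K$ to the integral in \eqref{eq:W2} is $\lesssim D$.

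Next we take $\zeta(s)=-(1-s)_+^2$ and integrate \eqref{eq:divpi} over $K\setminus E$. The field vanishes on $\partial K$, so the result is again $\lesssim D$ by \eqref{eq:Q}. With $s=\|x\|$ and $s_0\defeq1-1/d$, the divergence is at least $1-s$ for $s_0\leq s<1$, and at least $-(d-1)/s$ for $s<s_0$. Setting $A\defeq s_0K\setminus E$, we get
\[
\int_{K\setminus E}\Bigl(\frac1{\|x\|}-1\Bigr)\dd x\lesssim D+\int_A\frac{\dd x}{\|x\|}\lesssim D+|A|^{\frac{d-1}d}.
\]
To bound the last term by a multiple of $D$ we may assume that $D$ is small. The set of points of $E$ which $T$ maps into $\frac{s_0}2K$ has measure $(s_0/2)^d|K|$, and by \eqref{eq:W1} its part outside $s_0K$ has measure $\lesssim D$. Hence $|E\cap s_0K|\gtrsim1\gtrsim|A|$. The relative isoperimetric inequality in $s_0K$ and \eqref{eq:Q} now give $|A|^{(d-1)/d}\lesssim\per(E;s_0K)\lesssim D$.

Finally, let $I$ be the integral in \eqref{eq:W2}. For $0<t\leq1/2$ the shell where $|1-1/\|x\||<t$ has measure $\lesssim t$, so $|E\triangle K|\lesssim t+I/t$. The same bound is trivial for $t>1/2$. Optimizing in $t$ gives $|E\triangle K|^2\lesssim I$.
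\end{proof}

We record that, by the divergence theorem in $K$ and in $E-z$, and since these sets have equal volume, for every $z\in\R^d$
\begin{equation}\label{eq:piflux}
d|K|-\int_{\partial^*E}\pi(x-z)\cdot\nu_E\dd\Hd=(d-1)\int_{(E-z)\triangle K}\Big|1-\frac1{\|x\|}\Big|\dd x .
\end{equation}

\begin{remark}
By \eqref{eq:W2} and \eqref{eq:piflux}, $\int_{\partial^*E}\bigl(h_K(\nu_E)-\pi(x-z)\cdot\nu_E\bigr)\dd\Hd\lesssim D$. When $K$ is a ball this is the inequality of Fusco and Julin \cite{FJ}. Neumayer \cite{Neu} proved it for regular, uniformly elliptic surface tensions and for planar crystalline ones, and proved a version with a weaker exponent for general $K$. DeMason \cite{DeM} treated crystalline norms in every dimension. The bodies in Definition~\ref{def:standard} have both edges and curved faces, so they are neither elliptic nor crystalline.
\end{remark}

\section{Calibration and stability without confinement}\label{sec:global}

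We return to the body $K$ of Definition~\ref{def:standard}. From now on the constants $c,C>0$, and those implicit in $\lesssim$, depend only on $d$ and $\sigma$. Both main theorems are invariant under dilations, so in this section and in the next we assume $m=|K|$, that is, $\St_m=\St$. We fix $\E\in\comp(\St)$ and write $\delta\defeq\delta(\E,\St)$.

\subsection{An identity for the deficit}
For a bounded Borel map $X:\partial^*\E(0)\to\R^d$ we define
\[
Q(X)\defeq\sum_{j=1}^k\int_{\E(0,j)}\bigl(\sigma_{0j}-(X-p_j)\cdot\nu_{0j}\bigr)\dd\Hd+\sum_{1\leq i<j\leq k}\sigma_{ij}\int_{\E(i,j)}(1-n_{ij}\cdot\nu_{ij})\dd\Hd .
\]
The integrands in the second sum are nonnegative and vanish outside a bounded set. Those in the first sum are nonnegative if $X$ takes values in $\overline K$, because
\begin{equation}\label{eq:square}
2\sigma_{0j}\bigl(\sigma_{0j}-(X-p_j)\cdot\nu_{0j}\bigr)=|X-p_j-\sigma_{0j}\nu_{0j}|^2+\bigl(\sigma_{0j}^2-|X-p_j|^2\bigr).
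\end{equation}

\begin{lemma}\label{lem:identity}
For every bounded Borel map $X$,
\begin{equation}\label{eq:identity}
\delta=Q(X)+\int_{\partial^*\E(0)}X\cdot\nu_{\E(0)}\dd\Hd-d|K| .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be a ball which compactly contains $K$ and all the sets $\E(i)\triangle\St(i)$. By the divergence theorem, the number
\begin{align*}
\Lambda&\defeq\sum_{j=1}^k\int_{\partial^*\E(j)\cap B}p_j\cdot\nu_{\E(j)}\dd\Hd\\
&=\sum_{1\leq i<j\leq k}\int_{\E(i,j)\cap B}(p_i-p_j)\cdot\nu_{ij}\dd\Hd-\sum_{j=1}^k\int_{\E(0,j)}p_j\cdot\nu_{0j}\dd\Hd
\end{align*}
does not change if $\E$ is replaced by $\St$. From the second expression,
\[
\per_\sigma(\E;B)-\Lambda=Q(X)+\int_{\partial^*\E(0)}X\cdot\nu_{\E(0)}\dd\Hd .
\]
For the partition $\St$ and $X(x)=x$, the term $Q$ vanishes by \eqref{eq:normals}, and this formula becomes $\per_\sigma(\St;B)-\Lambda=d|K|$. Subtracting gives \eqref{eq:identity}.
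\end{proof}

For $z\in\R^d$ we introduce the set
\[
\Gamma_z\defeq\bigcup_{j=1}^k\bigl(\E(0,j)\setminus(z+\Co(j))\bigr),
\]
which is the part of $\partial^*\E(0)$ that faces the ``wrong'' infinite region, as seen from $z$.

\begin{proposition}\label{prop:center}
We have $\delta\geq0$, $\per(\E(0))\lesssim1+\delta$, and $\delta\leq\Exc_z(\E)$ for all $z$. Moreover there exists $z\in\R^d$ such that
\begin{gather}
\Exc_z(\E)+|\E(0)\triangle(z+K)|^2\lesssim\delta,\label{eq:c1}\\
\sum_{j=1}^k\int_{\E(0,j)}\bigl(|x-z-p_j-\sigma_{0j}\nu_{0j}|^2\wedge1\bigr)\dd\Hd\lesssim\delta,\label{eq:c2}\\
\Hd(\Gamma_z)\lesssim\sqrt\delta+\delta.\label{eq:c3}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: three choices of $X$.} First let $X(x)$ be the point of $\overline K$ at which $y\mapsto y\cdot\nu_{\E(0)}(x)$ is maximal. It is unique, and continuous in the normal, because $K$ is strictly convex. Then \eqref{eq:identity} gives
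\[
0\leq D(\E(0))\leq\delta,
\]
and in particular $\per(\E(0))\lesssim1+\delta$. Let $T$ and $z$ be as in Theorem~\ref{thm:wulff} for $E=\E(0)$. For $X=T$, \eqref{eq:identity} and \eqref{eq:GG} give $Q(T)\leq\delta$, so that by \eqref{eq:square}
\[
\sum_{j=1}^k\int_{\E(0,j)}|T-p_j-\sigma_{0j}\nu_{0j}|^2\dd\Hd\lesssim\delta .
\]
Together with \eqref{eq:W1}, this proves \eqref{eq:c2}. For $X=\pi(\cdot-z)$ we have $Q(X)=\Exc_z(\E)$, and \eqref{eq:identity} and \eqref{eq:piflux} give
\[
\Exc_z(\E)=\delta+(d-1)\int_{(\E(0)-z)\triangle K}\Big|1-\frac1{\|x\|}\Big|\dd x .
\]
This identity holds for any center, which proves the lower bound on the excess. For our choice of $z$, it implies \eqref{eq:c1} in view of \eqref{eq:W2}.

\smallskip\noindent\emph{Step 2: proof of \eqref{eq:c3}.}
We translate $\E$ by $-z$, so that the center is the origin. For $x\in\E(0,j)\setminus\{0\}$ we write
\[
y=\pi(x),\qquad\xi=\xi^0_{0j}(x),\qquad\nu=\nu_{0j}(x),\qquad\beta=1-\xi\cdot\nu,\qquad g=\varphi_j(y)-\varphi_0(y)\geq0 .
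\]
By \eqref{eq:c1}, $\int_{\partial^*\E(0)}\beta\dd\Hd\lesssim\delta$. By \eqref{eq:square} and \eqref{eq:power}, $\beta=\frac12|\nu-\xi|^2+g/\sigma_{0j}^2$. Since
\[
\sigma_{0j}\,y\cdot\xi=|y|^2-\varphi_j(y)=\tfrac12(|y|^2+r_*^2)-g,
\]
we have $y\cdot\nu\geq r_*^2/(2\sigma_{0j})-C\beta-C\sqrt\beta$. By Young's inequality,
\begin{equation}\label{eq:star}
\pi\cdot\nu_{\E(0)}\geq c-C\beta\qquad\Hd\text{-a.e.\ on }\partial^*\E(0).
\end{equation}
For $t>0$ and $j\neq l$ in $\{1,\ldots,k\}$, let
\[
\chi_{jl}(x)\defeq\Bigl(2-\frac{|(p_j-p_l)\cdot\pi(x)|}t\Bigr)_+\wedge1 .
\]
This function is $0$-homogeneous, so $\dive(\chi_{jl}\pi)=(d-1)\chi_{jl}/\|x\|$. Its support is contained in $\{|n_{jl}\cdot x|\leq Ct|x|\}$, so polar coordinates give $\int_K\chi_{jl}/\|x\|\dd x\lesssim t$. Multiplying \eqref{eq:star} by $\chi_{jl}$ and integrating, we find
\[
\int_{\partial^*\E(0)}\chi_{jl}\dd\Hd\lesssim\int_{\E(0)}\frac{\chi_{jl}}{\|x\|}\dd x+\delta\lesssim t+|\E(0)\setminus K|+\delta\lesssim t+\sqrt\delta+\delta .
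\]
Now let $x\in\E(0,j)\setminus\Co(j)$, $x\neq0$. Then $y\notin\Co(j)$, so the minimum of $\varphi_1(y),\ldots,\varphi_k(y)$ is attained at some $l\neq j$. This minimum equals $\varphi_0(y)$ because $y\in\partial K$, and so $g=(p_j-p_l)\cdot y$. Thus either $\chi_{jl}(x)=1$, or $g>t$ and $\beta\gtrsim t$. It follows that $\Hd(\Gamma_z)\lesssim t+\sqrt\delta+\delta+\delta/t$, and we conclude by optimizing in $t$.
\end{proof}

\subsection{Removal of the finite region}
Given any $z\in\R^d$, we define a partition $\F_z$ into $k$ regions by
\[
\F_z(j)\defeq\E(j)\cup\bigl(\E(0)\cap(z+\Co(j))\bigr),\qquad j=1,\ldots,k.
\]
We also set $\tau_z\defeq|\nu_{ij}-n_{ij}|$ on $\E(i,j)$ for $1\leq i<j\leq k$, $\tau_z\defeq1$ on $\Gamma_z$, and $\tau_z\defeq0$ elsewhere. The next lemma says that, up to the error $\tau_z$, one cannot leave $\F_z(j)$ by moving in a direction of $\Co(j)$.

\begin{lemma}\label{lem:monotone}
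For $\Hd$-a.e.\ $x\in\partial^*\F_z(j)$ and every $v\in\overline{\Co(j)}$ we have $v\cdot\nu_{\F_z(j)}(x)\leq|v|\,\tau_z(x)$.
\end{lemma}

\begin{proof}
No region of $\F_z$ has density one at $x$. In particular $x\notin\E(l)^{(1)}$ for $l\geq1$, and up to a null set three cases remain.

If $x\in\E(0)^{(1)}$, then $\F_z(j)$ and $z+\Co(j)$ blow up at $x$ to the same half-space. Since $\Co(j)+v\subset\Co(j)$, we have $v\cdot\nu_{\F_z(j)}(x)\leq0$.

If $x$ lies on an interface between two infinite regions of $\E$, then $\E(0)$ has density zero at $x$. Hence this interface is $\E(j,l)$ for some $l\geq1$, and $\nu_{\F_z(j)}=\nu_{jl}$. As $v\cdot n_{jl}\leq0$, we get $v\cdot\nu_{jl}\leq|v||\nu_{jl}-n_{jl}|$.

If $x\in\E(0,l)$, then $x$ does not belong to the open set $z+\Co(l)$, since otherwise $\F_z(l)$ would have density one at $x$. Hence $x\in\Gamma_z$ and $\tau_z(x)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
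Let $z$ be given by Proposition~\ref{prop:center}. We translate $\E$ by $-z$ and drop the subscript $z$. With $\omega(x)\defeq(1+|x|)^{-d-1}$, it only remains to prove that $\int_{\{\E\neq\St\}}\omega\dd x\lesssim\sqrt\delta$. Since $\omega$ is integrable, we may assume $\delta\leq1$. Up to a null set,
\[
\{\E\neq\St\}\subset(\E(0)\triangle K)\cup\bigcup_{j=1}^kA_j,\qquad A_j\defeq\Co(j)\setminus\F(j),
\]
so by \eqref{eq:c1} it suffices to estimate the integrals over the sets $A_j$. Below we apply the divergence theorem on unbounded sets. This is legitimate because these sets are polyhedral outside a ball, the fields are $O(|x|^{-d})$, and their divergences are integrable.

\smallskip\noindent\emph{Step 1: a weighted perimeter bound.}
Let $j\geq1$. By \eqref{eq:uv}, $u_j\cdot n_{jl}=-1/\sigma_{jl}$, and therefore
\begin{equation}\label{eq:unu}
-u_j\cdot\nu_{jl}\geq c-C|\nu_{jl}-n_{jl}|^2\qquad\text{on }\E(j,l),\ l\geq1 .
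\end{equation}
We multiply by $\omega$ and apply the divergence theorem in $\E(j)$. Using \eqref{eq:excess} and Proposition~\ref{prop:center},
\begin{equation}\label{eq:wper}
\int_{\partial^*\E(j)}\omega\dd\Hd\lesssim\int_{\R^d}|\nabla\omega|\dd x+\delta+\per(\E(0))\lesssim1 .
\end{equation}

\smallskip\noindent\emph{Step 2: a radial field.}
Fix $b>0$ such that $B_{2\sqrt d\,b}\subset K$, and let
\[
Z(x)\defeq-\Bigl(1+\frac{|x|^2}{b^2}\Bigr)^{-\frac{d+1}2}x,\qquad\text{so that}\qquad\dive Z=\Bigl(\frac{|x|^2}{b^2}-d\Bigr)\Bigl(1+\frac{|x|^2}{b^2}\Bigr)^{-\frac{d+3}2}.
\]
Then $\dive Z\gtrsim\omega$ outside $K$, $|\dive Z|\lesssim1$ in $K$, and $|Z|^2\lesssim\omega$. The field $Z$ is tangent to $\partial\Co(j)$. On $\partial^*A_j\cap\Co(j)$ we have $\nu_{A_j}=-\nu_{\F(j)}$, and Lemma~\ref{lem:monotone} with $v=-Z(x)$ gives $Z\cdot\nu_{A_j}\leq|Z|\tau$. Finally $A_j\cap K\subset K\setminus\E(0)$. The divergence theorem in $A_j$ thus yields
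\begin{align*}
\int_{A_j}\omega\dd x&\lesssim|K\setminus\E(0)|+\int|Z|\,\tau\dd\Hd\\
&\lesssim|K\setminus\E(0)|+\Hd(\Gamma)+\sum_{1\leq i<l\leq k}\Bigl(\int_{\E(i,l)}\omega\dd\Hd\Bigr)^{\frac12}\Bigl(\int_{\E(i,l)}|\nu_{il}-n_{il}|^2\dd\Hd\Bigr)^{\frac12}.
\end{align*}
By \eqref{eq:c1}, \eqref{eq:c3}, and \eqref{eq:wper}, the right-hand side is $\lesssim\sqrt\delta$.
\end{proof}

\section{Stability among perturbations in a ball}\label{sec:ball}

We now use the fact that the competitor agrees with $\St$ outside a ball of radius $R$. For large $R$ we test Lemma~\ref{lem:monotone} with constant directions. For small $R$ we need fields that follow the curved interfaces.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Let $\E(i)\triangle\St(i)\ssubset B\defeq B_R(y)$ for all $i$, and set
\[
\e\defeq R^{\frac{d+1}2}\sqrt\delta .
\]
To prove \eqref{eq:ball} we must find a translate of $\St$ along $W$ at distance $\lesssim\e$ from $\E$. If $\delta\geq R^{d-1}$, then $\dis\E\St\leq|B|\lesssim\e$. We therefore assume $\delta<R^{d-1}$. The interfaces of $\St$ lie in finitely many spheres and hyperplanes, so
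\begin{equation}\label{eq:apriori}
\delta\leq\e/R,\qquad\per_\sigma(\E;B)=\per_\sigma(\St;B)+\delta\lesssim R^{d-1}.
\end{equation}
A radius $R_0\in(0,1)$, depending only on $d$ and $\sigma$, will be fixed in Step~4.

\smallskip\noindent\emph{Step 1: the partition $\F_z$.}
We claim that, if $z\in\R^d$ is such that $\F_z$ coincides with $\Co$ outside a ball of radius $\rho$, then
\begin{equation}\label{eq:cone}
\dis{\F_z}{\Co}\lesssim\rho\,\bigl(\e/R+\Hd(\Gamma_z)\bigr).
\end{equation}
Let $i\neq j$, $A\defeq\F_z(j)\cap\Co(i)$, and $v\defeq v_{ij}/|v_{ij}|\in\overline{\Co(i)}\cap\overline{\Co(j)}$. On $\partial^*\Co(i)$ we have $v\cdot\nu_{\Co(i)}\leq0$. Together with Lemma~\ref{lem:monotone}, this shows that $(v\cdot\nu_A)_+\leq\tau_z$ a.e.\ on $\partial^*A$. Lemma~\ref{lem:flux} with $Y\equiv v$ gives $|A|\leq4\rho\int\tau_z\dd\Hd$. On the interfaces between infinite regions, $\tau_z$ vanishes outside $B$, and the integral of its square is $\lesssim\delta$ by \eqref{eq:excess} and \eqref{eq:c1}. By the Cauchy--Schwarz inequality and \eqref{eq:apriori}, $\int\tau_z\dd\Hd\lesssim\e/R+\Hd(\Gamma_z)$, and \eqref{eq:cone} follows.

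\smallskip\noindent\emph{Step 2: the case $B\cap\partial K=\emptyset$.}
Here $\E(0)$ either contains $K$ or is contained in it, so $\E(0)=K$ by the volume constraint. Moreover $\E$ and $\St$ coincide near $\partial K$. Hence $\Hd(\Gamma_0)=0$, and $\F_0$ coincides with $\Co$ outside $B$. By \eqref{eq:cone}, $\dis\E\St=\dis{\F_0}\Co\lesssim\e$.

\smallskip\noindent\emph{Step 3: the case $B\cap\partial K\neq\emptyset$, $R\geq R_0$.}
Let $z$ be given by Proposition~\ref{prop:center}. The set $B\cup K$ contains $\E(0)$ and lies in a ball of radius $R+\diam K\lesssim R$, outside which $\F_z$ coincides with $\Co$. Since $\sqrt\delta+\delta\lesssim\e/R$, \eqref{eq:c1}, \eqref{eq:c3}, and \eqref{eq:cone} give
\[
\dis{\F_z}\Co+|\E(0)\triangle(z+K)|\lesssim\e .
\]
In $\E(0)$ the partition $\F_z$ coincides with $z+\Co$, and hence
\[
\bigl|\{\Co\neq z+\Co\}\cap(z+K)\bigr|\leq\dis{\F_z}\Co+|(z+K)\setminus\E(0)|\lesssim\e .
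\]
As $K$ is a neighbourhood of the origin, Lemma~\ref{lem:shift} gives $|z'|\wedge1\lesssim\e$. It follows that $|(z+K)\triangle(z''+K)|\lesssim|z'|\wedge1\lesssim\e$. Outside $\E(0)\cup(z''+K)$, the partition $\E$ coincides with $\F_z$, and $z''+\St$ with $\Co$. Therefore
\[
\dis{\E}{z''+\St}\leq|\E(0)\triangle(z''+K)|+\dis{\F_z}\Co\lesssim\e .
\]

\smallskip\noindent\emph{Step 4: vector fields near $\partial K$, and choice of $R_0$.}
Let $y_0\in\partial K$ and $J\defeq\{l:\varphi_l(y_0)=\varphi_0(y_0)\}$, so that $0\in J$. The points $\nabla\varphi_l(y_0)$, $l\in J$, are $y_0$ and some of the $p_l$. By \eqref{eq:simplex} and \eqref{eq:power} their mutual distances are the edge lengths of a face of our simplex, so they are affinely independent.

Fix $i\neq j$ in $J$. For $x$ near $y_0$, complete the vectors $\nabla(\varphi_l-\varphi_j)(x)$, $l\in J\setminus\{j\}$, to a basis of $\R^d$ by adding constant vectors. Since $d\geq2$, the dual basis contains a vector $Y(x)$ other than the one dual to $\nabla(\varphi_i-\varphi_j)(x)$. The field $Y=Y_{ij}$ is smooth, does not vanish, and satisfies
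\begin{equation}\label{eq:Y}
Y\cdot\nabla(\varphi_i-\varphi_l)=Y\cdot\nabla(\varphi_j-\varphi_l)\leq0\qquad\text{for all }l\in J.
\end{equation}
We multiply $Y$ by a positive constant so that $|Y(y_0)|=2$. We then choose an open ball $U$ centered at $y_0$ with the following two properties. Each field $Y_{ij}$ is smooth near $\overline U$ and satisfies $Y_{ij}\cdot Y_{ij}(y_0)/2\geq1$ in $U$. For each $l\notin J$, we have $|x-p_l|<\sigma_{0l}$ on $\overline U$. The latter is possible by \eqref{eq:power}, and it implies $\St(l)\cap U=\emptyset$.

Finitely many such balls $U$ cover $\partial K$. We fix $R_0\in(0,1)$ so small that
\begin{itemize}
\item every ball of radius less than $R_0$ meeting $\partial K$ lies in one of the balls $U$, and contains at most half of the area of $\partial K$;
\item $R_0|\dive Y|\leq1/4$ in $U$, for each of the finitely many fields $Y$.
\end{itemize}
All these choices depend only on $d$ and $\sigma$.

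\smallskip\noindent\emph{Step 5: the case $B\cap\partial K\neq\emptyset$, $R<R_0$.}
Let $U\supset B$ and $J$ be as in Step~4. On each interface $\E(i,j)$, $0\leq i<j\leq k$, set
\[
\eta\defeq|\nabla(\varphi_i-\varphi_j)-\sigma_{ij}\nu_{ij}|,
\]
and let $\eta\defeq0$ elsewhere. By \eqref{eq:normals}, $\eta$ vanishes outside $B$, and thus $\eta\lesssim1$. Let $z$ be given by Proposition~\ref{prop:center}. On $\partial K\setminus B$ the integrand in \eqref{eq:c2} equals $|z|^2\wedge1$, so $|z|^2\wedge1\lesssim\delta$. Since $\per(\E(0))\lesssim1$, the triangle inequality shows that \eqref{eq:c2} also holds with $0$ in place of $z$. Together with \eqref{eq:c1} and \eqref{eq:apriori}, this gives
\begin{equation}\label{eq:eta}
\int\eta^2\dd\Hd\lesssim\delta,\qquad\int\eta\dd\Hd\lesssim\e/R .
\end{equation}

Consider first an index $l\notin J$. Then $l\geq1$ and $\E(l)\cap B\ssubset B$. We claim that
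\[
-u_l\cdot\nu_{\E(l)}\geq c-C\eta^2\qquad\Hd\text{-a.e.\ on }\partial^*\E(l)\cap B .
\]
On $\E(l,j)$ with $j\geq1$ this is \eqref{eq:unu}. On $\E(l,0)\cap B$ it holds because $\eta\geq\sigma_{0l}-|x-p_l|\gtrsim1$ there. The left-hand side has zero integral over $\partial^*\E(l)\cap B$. Hence, using also Lemma~\ref{lem:flux} with a constant field,
\begin{equation}\label{eq:inactive}
\per(\E(l);B)\lesssim\delta,\qquad|\E(l)\cap B|\lesssim R\delta\leq\e\qquad\text{for all }l\notin J .
\end{equation}

Now let $i\neq j$ be in $J$, let $A\defeq\E(j)\cap\St(i)\ssubset B$, and let $Y=Y_{ij}$. By \eqref{eq:normals} and \eqref{eq:Y}, $Y\cdot\nu_{\St(i)}\leq0$ on $\partial^*\St(i)\cap B$. By \eqref{eq:Y} again, $Y\cdot\nu_{jl}\leq C\eta$ on $\E(j,l)\cap B$ for $l\in J$. The rest of $\partial^*\E(j)\cap B$ has measure $\lesssim\delta$ by \eqref{eq:inactive}. Lemma~\ref{lem:flux} and \eqref{eq:eta} give
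\[
|\E(j)\cap\St(i)|\lesssim R\Bigl(\int\eta\dd\Hd+\delta\Bigr)\lesssim\e .
\]
Only the regions $\St(i)$ with $i\in J$ meet $B$, so this estimate and \eqref{eq:inactive} show that $\dis\E\St\lesssim\e$. The proof of \eqref{eq:ball} is complete.

\smallskip\noindent\emph{Step 6: optimality.}
Given $R>0$, take $y$ so far along the ray through $v_{12}$ that in $B_R(y)$ the partition $\St$ consists of two half-balls, belonging to $\St(1)$ and $\St(2)$. We use orthonormal coordinates $(\bar x,x_d)$ centered at $y$ in which the second half-ball lies in $\{x_d>0\}$. Fix a nonzero function $\psi\in C^\infty_c(\{|\bar x|<1/2\})$ with $0\leq\psi\leq1/2$. For $t\in(0,1)$, let $\E_t\in\comp_R(\St)$ be obtained by moving the set
\[
G_t\defeq\{0<x_d<tR\,\psi(\bar x/R)\}
\]
from $\St(2)$ to $\St(1)$. Then $\delta(\E_t,\St)\lesssim t^2R^{d-1}$ and $|G_t|=tR^d\int\psi$. It remains to check that $\Delta(\E_t,\St)=|G_t|$.

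Clearly $\dis{\E_t}\St=|G_t|$. Let $\Phi(x)=z+Ox$, in the original coordinates, be an isometry with $\dis{\E_t}{\Phi(\St)}<\infty$. Then $\dis\Co{\Phi(\Co)}<\infty$. Blowing down gives $O\Co=\Co$, and then $z\in W$ by Lemma~\ref{lem:shift}. Hence $\Phi(\St(1))\subset\Co(1)$ is disjoint from $G_t\subset\E_t(1)$, and $\dis{\E_t}{\Phi(\St)}\geq|G_t|$.
\end{proof}

\section{An application: low-energy partitions for a nonlocal perturbation}\label{sec:nonlocal}

Let $\alpha\in(0,d)$ and $\gamma>0$. For $\E\in\comp(\St_m)$ we consider the energy
\[
\Fun_\gamma(\E)\defeq\per_\sigma(\E;B)-\per_\sigma(\Co;B)+\gamma\,\mathcal V(\E(0)),\qquad\mathcal V(E)\defeq\int_E\int_E\frac{\dd x\dd y}{|x-y|^\alpha}.
\]
Here $B$ is any sufficiently large ball, and $\Co$ is regarded as a partition whose region of index $0$ is empty. The relative strength of the nonlocal term is measured by
\[
\mu\defeq\gamma\,m^{\frac{d+1-\alpha}d}.
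\]
For $d=k=2$ and unit weights, and under the constraint $\E(j)\subset\Co(j)$ for $j=1,2$, this is the functional of \cite[Section~5]{BCT}, which is motivated by triblock copolymers. It is shown there that minimizers exist for small $m$ and converge to the lens after rescaling. To apply \eqref{eq:BCT}, that proof bounds the diameter of a connected planar set by its perimeter. With Theorem~\ref{thm:global} the same comparison argument needs no diameter bound, and works in any dimension.

\begin{theorem}\label{thm:nonlocal}
There is $C=C(d,\sigma,\alpha)$ such that, for all $m,\gamma>0$,
\[
\Fun_\gamma(\St_m)-C\mu^2m^{\frac{d-1}d}\leq\inf_{\comp(\St_m)}\Fun_\gamma\leq\Fun_\gamma(\St_m).
\]
If $\E\in\comp(\St_m)$ and $\Fun_\gamma(\E)\leq\Fun_\gamma(\St_m)$, then for some $z\in\R^d$
\[
\Exc_z(\E)\leq C\mu^2m^{\frac{d-1}d},\qquad\mathrm d_z(\E)\leq C\mu\,m .
\]
If in addition $\E(j)\subset\Co(j)$ for all $j\geq1$, then $|\E(0)\triangle(z''+K_m)|\leq C\mu\,m$, where $z''\in W$.
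\end{theorem}

\begin{proof}
The Riesz potential of a set of volume $m$ is at most $Cm^{1-\alpha/d}$. Hence $|\mathcal V(E)-\mathcal V(F)|\leq Cm^{1-\alpha/d}|E\triangle F|$ whenever $|E|=|F|=m$. Let $\E\in\comp(\St_m)$ have deficit $\delta$, and let $z$ be given by Theorem~\ref{thm:global}. Since $\mathcal V$ is translation invariant,
\[
\Fun_\gamma(\E)-\Fun_\gamma(\St_m)\geq\delta-C\gamma\,m^{1-\frac\alpha d}\,\mathrm d_z(\E)\geq\delta-C\mu\,m^{\frac{d-1}{2d}}\sqrt\delta .
\]
Minimizing the right-hand side in $\delta$ proves the first assertion. If the left-hand side is nonpositive, then $\delta\leq C\mu^2m^{(d-1)/d}$, and the second assertion follows from \eqref{eq:global}.

For the last one we show that $|\E(0)\triangle(z''+K_m)|\lesssim\mathrm d_z(\E)$, and by scaling we may take $m=|K|$. In the annulus $\{\diam K<|x-z|<\diam K+1\}$ the partitions $z+\St$ and $z+\Co$ coincide. A point of $(z+\Co(i))\setminus\Co(i)$ does not belong to $\E(i)$. Thus, within the annulus, $\{\Co\neq z+\Co\}\subset\{\E\neq z+\St\}$ up to a null set. Lemma~\ref{lem:shift} gives $|z'|\wedge1\lesssim\mathrm d_z(\E)$, and we conclude because $|(z+K)\triangle(z''+K)|\lesssim|z'|\wedge1$.
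\end{proof}

In particular, up to horizontal translations, the rescaled planar minimizers of \cite[Theorem~5.3]{BCT} converge to the lens in $L^1$ at the rate $m^{(3-\alpha)/2}$. We do not address the existence of minimizers in higher dimension.

\appendix
\section{Two elementary lemmas}\label{sec:app}

The first lemma is a Poincar\'e inequality for sets, in which only the outgoing flux appears.

\begin{lemma}\label{lem:flux}
Let $Y$ be a $C^1$ vector field on a neighbourhood of $\overline{B_\rho(y)}$. Assume that $Y\cdot e\geq1$ for some fixed unit vector $e$, and that $\rho|\dive Y|\leq1/4$, in $B_\rho(y)$. Then every set of finite perimeter $A\subset B_\rho(y)$ satisfies
\[
|A|\leq4\rho\int_{\partial^*A}(Y\cdot\nu_A)_+\dd\Hd .
\]
\end{lemma}

\begin{proof}
In the ball, the function $f(x)\defeq\rho+e\cdot(x-y)$ takes values in $[0,2\rho]$, and $\dive(fY)=Y\cdot e+f\dive Y\geq1/2$. Apply the divergence theorem to $fY$ in $A$.
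\end{proof}

The second lemma shows that a translation of $\Co$ transversal to $W$ can be detected in any annulus.

\begin{lemma}\label{lem:shift}
Let $0<a<b$. There is $c=c(d,\sigma,a,b)>0$ such that for all $z\in\R^d$
\[
\bigl|\{\Co\neq z+\Co\}\cap\{a<|x-z|<b\}\bigr|\geq c\,(|z'|\wedge1).
\]
Moreover $\dis\Co{z+\Co}=\infty$ unless $z\in W$.
\end{lemma}

\begin{proof}
The vectors $n_{ij}=-n_{ji}$ span $V$, so $n_{ij}\cdot z\gtrsim|z'|$ for some $i\neq j$. Let $v$ be the positive multiple of $v_{ij}$ with length $(a+b)/2$. By \eqref{eq:uv} there is a ball $U\subset\{a<|x|<b\}$ centered at $v$, with radius independent of $z$, in which $\Co(i)$ coincides with $\{n_{ij}\cdot x<0\}$. If $x\in U$ and $-n_{ij}\cdot z<n_{ij}\cdot x<0$, then $z+x\in(z+\Co(i))\setminus\Co(i)$. These points form a set of measure at least $c(|z'|\wedge1)$.

Applying the estimate to $z/\rho$ and dilating by $\rho$, we get $\dis\Co{z+\Co}\geq c\rho^{d-1}(|z'|\wedge\rho)$ for every $\rho>0$. The last assertion follows by letting $\rho\to\infty$.
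\end{proof}

\end{document}
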